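# Universality of the Low-Energy Theory on Semilocal Non-Abelian Strings beyond the BPS Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two sigma models have been proposed for the world sheet of a semilocal non-Abelian string in U($N$) SQCD with $N+\tilde N$ flavors: the $zn$ model and the Hanany–Tong (HT) model. Koroteev, Shifman, Vinci and Yung found that they coincide at $N=\infty$, while at finite $N$ they share only the BPS sector. We show that the difference is controlled by the logarithm of the cutoff $M$ rather than by $N$. For all finite $N\ge2$ and $1\le\tilde N\le N$ we prove that, to every order of the loop expansion, the two renormalized metrics have the same limit as $M\to\infty$. For $N>\tilde N$ the error is of relative order $\ln(\mu/\Lambda)/\ln(M/\Lambda)$. For $\tilde N>N$ the statement is false. We then solve the $zn$ model at large $N$ exactly in the bare coupling. The mass of its non-BPS singlet obeys a closed equation and exceeds the HT value at every finite cutoff.

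## 1 Introduction

The BPS spectrum of four-dimensional $\mathcal N=2$ SQCD is reproduced by a two-dimensional $\mathcal N=(2,2)$ sigma model [1]. Non-Abelian strings explain why: the sigma model lives on the string, and its kinks are confined monopoles [2,3]. With $N+\tilde N$ flavors and $N$ colors the string is semilocal, and two candidates for its world-sheet theory exist. Branes give the HT model [2]. Field theory, in the limit of a large infrared logarithm, gives the $zn$ model [4]. Both have the bundle $\mathcal O(-1)^{\oplus\tilde N}\to\mathbb{CP}^{N-1}$ as target space, but the metrics differ.

Koroteev, Shifman, Vinci and Yung [5] compared the quantum theories. They obtained equal twisted superpotentials and, after discarding terms suppressed by the logarithm of the cutoff, equal large-$N$ potentials. At finite $N$ they found different perturbation theories and concluded that the agreement ends with the BPS sector. The counterterms were examined further in [6]. Numerical solutions of the one-loop renormalization group (RG) equation indicate that the HT metric becomes flat for $N=\tilde N=1$ [7] and Ricci-flat for $N=\tilde N=2$ [8]. Similar behavior of the $zn$ model was argued in [8].

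The one-loop RG equation is the Kähler–Ricci flow, and much is known about it. Shrinking solitons on the above bundle were constructed in [9,10]. On its projective compactification, symmetric flows that contract the zero section approach this soliton [11], and this convergence was recently made quantitative [12]. All of these flow results stop at one loop.

Our aim is to compare the two models to all loops. We prove that at finite $N\ge\tilde N$ both are attracted, order by order, to a single RG trajectory. The same holds for an infinite-dimensional class of bare metrics. The non-BPS differences found in [5] therefore disappear from the renormalized Lagrangian when the logarithms are summed and the cutoff is removed. On the string the cutoff is physical, so the size of the remainder also matters. We compute it nonperturbatively at large $N$, where it does not vanish.

The models are recalled in Sec. 2. Section 3 contains the RG equation and the precise statement. Section 4 treats one loop. It is a noncompact counterpart of [11,12], and supplies the uniform estimates we need. The all-orders proof is in Sec. 5, the large-$N$ solution in Sec. 6, and our conclusions in Sec. 7.

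## 2 World-Sheet Theory: the $zn$ and HT Models

Let $\mathcal N_i$ $(i=1,\dots,N)$ and $\mathcal Z_j$ $(j=1,\dots,\tilde N)$ be chiral superfields. Throughout, $N\ge2$, $\tilde N\ge1$ and $b=N-\tilde N$. The bare Kähler potentials are

$$K_{zn}=|\mathcal N|^2|\mathcal Z|^2+r_0\ln|\mathcal N|^2,\qquad K_{\rm HT}=e^V|\mathcal N|^2+e^{-V}|\mathcal Z|^2-r_0V, \tag{2.1}$$

where $V$ is auxiliary and $r_0=4\pi/g_{4D}^2$. Put $\Phi_i=\mathcal N_i/\mathcal N_N$ for $i<N$, and $e^\rho=|\mathcal N|^2|\mathcal Z|^2$. Both potentials have the ${\rm U}(N)\times{\rm U}(\tilde N)$-invariant form

$$K=r\ln(1+|\Phi|^2)+f(\rho). \tag{2.2}$$

As is customary for Calabi's ansatz [13], we use the moment map $x=df/d\rho\in[0,\infty)$ as the radial coordinate and set $\varphi=d^2f/d\rho^2$. Then

$$ds^2=\ell\,ds^2_{\mathbb{CP}^{N-1}}+x\,ds^2_{\mathbb{CP}^{\tilde N-1}}+\frac{dx^2}{4\varphi}+\varphi\,\varpi^2,\qquad \ell=r+x,\qquad \frac1\varphi=\frac1x+h . \tag{2.3}$$

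Here $\varpi$ is the connection form of the circle fiber. The metric is smooth at $x=0$ when $h(x)$ is. Thus $r$ and $h$ specify the geometry completely.

In the $zn$ model $f=e^\rho$. In the HT model $x=e^{-V}|\mathcal Z|^2$ and $r_0+x=e^V|\mathcal N|^2$, so that $e^\rho=x(r_0+x)$. Since $1/\varphi=d\rho/dx$,

$$h^{zn}_{\rm bare}=0,\qquad h^{\rm HT}_{\rm bare}=\frac1{r_0+x}. \tag{2.4}$$

We call a bare metric *admissible* if

$$h_{\rm bare}\ge0,\qquad |\partial_x^jh_{\rm bare}|\le C_j\,(r_0+x)^{-1-j}\quad\text{for all }j\ge0. \tag{2.5}$$

Both models are admissible. Below, $C$ and $c$ are positive constants that may depend on $N$, $\tilde N$, the $C_j$, the loop order and fixed exponents. By scaling, they do not depend on $r_0$.

## 3 $\beta$ Function

### 3.1 The RG equation

Let $t=\frac1{2\pi}\ln(M/\mu)$. In minimal subtraction the Kähler potential of an $\mathcal N=(2,2)$ model runs, up to Kähler transformations, according to

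$$\partial_tK=\ln\det g+\sum_{k\ge3}\hbar^kQ_k . \tag{3.1}$$

The formal parameter $\hbar$ counts loops. The $(k+1)$-loop term $Q_k$ is a globally defined scalar, polynomial in the curvature and its covariant derivatives, with $Q_k[Cg]=C^{-k}Q_k[g]$ [14,15]. The sum starts at $k=3$ because the two- and three-loop terms vanish [16]. These are the only facts about the $\beta$ function that we use.

In the coordinates $\Phi_i$ and $\mathcal N_N\mathcal Z_j$,

$$\det g=\ell^{N-1}x^{\tilde N-1}\varphi\,e^{-\tilde N\rho}\,(1+|\Phi|^2)^{-b}.$$

The last factor gives $r=r_0-bt$. For $b>0$ this is $r=\frac b{2\pi}\ln(\mu/\Lambda)$.

Define $F$ by the Legendre transform $x\rho-f=x\ln x-x+F$. With primes denoting $\partial_x$, we have $\rho=\ln x+F'$, $h=F''$ and $\partial_tF|_x=-\partial_tf|_\rho$. Equation (3.1) becomes

$$\mathcal DF=\ln(1+xF'')-(N-1)\ln\ell-\sum_{k\ge3}\hbar^kQ_k,\qquad \mathcal D\equiv\partial_t-\tilde N\partial_x . \tag{3.2}$$

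Expand $F=F_0+\sum_{k\ge3}\hbar^kF_k$ and put $h_k=F_k''$. The initial conditions are $h_0=h_{\rm bare}$ and $F_k=0$ for $k\ge 3$. Thus $h_0$ sums the leading logarithms, and $h_k$ sums those suppressed by $k$ further powers of the coupling. We take the complete solution of bounded curvature for $h_0$, and for $F_k$ the solution that is bounded on finite time intervals.

### 3.2 The result

*Let $\tilde N\le N$. There are functions $h_k^*=r^{-1-k}\hat h_k(x/r)$, $k=0,3,4,\dots$, depending only on $N$ and $\tilde N$, with the following property. For every admissible bare metric, all $x\ge0$, and all $t\ge0$ with $r>0$,*

$$r^{1+k}\,|h_k-h_k^*|\le\begin{cases}C\,\dfrac r{r_0}=C\,\dfrac{\ln(\mu/\Lambda)}{\ln(M/\Lambda)}, & N>\tilde N,\\[4mm] C\left(\dfrac r{r+t}\right)^{\theta}\quad\text{for any }0<\theta<1, & N=\tilde N.\end{cases} \tag{3.3}$$

*The same bounds hold for all derivatives $(r\partial_x)^j$. For $\tilde N>N$ the $zn$ and HT metrics fail to merge already at one loop.*

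Hence, as $M\to\infty$ at fixed $\mu$ and $r$, the two models have the same renormalized metric to all orders in $1/r$. The function $h$ is blind to the $x$-independent part of $F'$. That part is the $Z$ factor of the size moduli, which is a rescaling of fields.

### 3.3 Three tools

We write $v=\mathcal O(A)$ if $\ell^{\,i+j}|\partial_t^i\partial_x^jv|\le C_{ij}A$ for all $i,j$.

**Comparison.** Let $\varphi\ge0$ vanish at $x=0$, and let $\mathcal U\ge0$. Suppose that $v$ is bounded on finite time intervals, that $v\le0$ at $t=0$, and that $\mathcal Dv-\varphi v''+\mathcal Uv\le0$. Suppose also that either $v=0$ at $x=0$, or $\mathcal U=0$ and $v$ is smooth there. Then $v\le0$.

Indeed, subtract $\epsilon[1+x+(\tilde N+1)t]$ from $v$. The result is negative at $t=0$ and at large $x$. At a first zero the inequality would be violated. This includes a zero at $x=0$, where the $x$-derivative is nonpositive. Now let $\epsilon\to0$.

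**Regularity.** Attach to the point $(x,t)$ the cell $|x_1-x|\le c\ell$, $t-c\ell\le t_1\le t$, with $x_1,t_1\ge0$. For small $c$ the function $\ell$ changes by a bounded factor on the cell. Rescale so that $\ell\sim1$, and put $x=|X|^2$ with $X\in\mathbb R^{2d}$. Then

$$x\partial_x^2+d\,\partial_x=\tfrac14\nabla_X^2,\qquad x\partial_x=\tfrac12X\cdot\nabla_X .$$

In this way the equations below become uniformly parabolic, with no singularity at $x=0$. The Krylov–Safonov and Schauder estimates [17] then turn a bound on the solution into an $\mathcal O$-bound. They require the corresponding $\mathcal O$-bounds on the source and, if the cell meets $t=0$, on the initial data. They also apply when the coefficients depend smoothly on the bounded unknown.

**Curvature.** The metric (2.3) can be written as

$$ds^2=ds^2\big|_{h=0}+\frac h4\,dx^2-\frac h{1+xh}\,(x\varpi)^2 .$$

The forms $dx$ and $x\varpi$ are smooth at $x=0$, and the Kähler form does not depend on $h$. In fixed charts the metric and the complex structure are therefore smooth functions of $h$.

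Suppose that $h\ge0$ and $h=\mathcal O(1/\ell)$, and divide the metric by the value of $\ell$ at a given point. Near that point the result is uniformly nondegenerate, with bounded derivatives. This stays true as $r/\ell\to0$, because the point is then far from the tip of the limiting cone. Consequently the curvature is bounded by $C/\ell$. For variations $\delta_ih=\mathcal O(a_i/\ell)$ with slowly varying weights $a_i$, the $q$-th variation of $Q_k$ obeys

$$\delta^qQ_k=\mathcal O(\ell^{-k}a_1\cdots a_q),\qquad q\ge0. \tag{3.4}$$

## 4 One-Loop Flow

### 4.1 Existence and bounds

In this subsection $b$ may have either sign. An admissible metric is complete and has bounded curvature. It therefore has a unique Kähler–Ricci flow of bounded curvature, which continues as long as the curvature stays bounded [18]. Uniqueness preserves the form (2.2).

On finite time intervals the metric remains uniformly equivalent to the bare one. So do $\varphi_0$, the squared length of a Killing vector, and $x=\int\varphi_0\,d\rho$. Hence

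$$u=\ln(1+xh_0)=\ln(x/\varphi_0)$$

is bounded there. Differentiating (3.2) twice gives

$$\mathcal Dh_0=u''+\frac{N-1}{\ell^2}, \tag{4.1}$$

or equivalently

$$\mathcal Du-\varphi_0u''+\tilde N\,\frac{1-e^{-u}}x-\frac{(N-1)\,x\,e^{-u}}{\ell^2}=0 . \tag{4.2}$$

Regard $\varphi_0$ as a given coefficient. The undifferentiated terms increase with $u$, so comparison applies.

The function $u=0$ is a subsolution. The function $\ln(1+Ax/\ell)$ with $A\ge1$ is a supersolution, because it is concave in $x$ and $\mathcal D(A/\ell)=AN/\ell^2$. Therefore $0\le h_0\le A/\ell$ for a suitable $A$.

To bound derivatives, put $u=x\chi$. Then

$$\partial_t\chi=e^{-u}\big[x\chi''+(\tilde N+2)\chi'\big]+\tilde N\,\frac{1-e^{-u}}x\,x\chi'+\tilde N\,\frac{e^{-u}-1+u}{x^2}+\frac{(N-1)e^{-u}}{\ell^2}. \tag{4.3}$$

All coefficients are smooth in $(x,\chi)$, and $0\le\chi\le A/\ell$. Regularity with $d=\tilde N+2$ gives $\chi=\mathcal O(1/\ell)$, and so

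$$h_0\ge0,\qquad h_0=\mathcal O(1/\ell). \tag{4.4}$$

The curvature is at most $C/r$. The flow thus exists as long as $r>0$.

### 4.2 The limiting metric

Now let $b\ge0$. Set $y=x/r$ and define

$$w=y^{\tilde N-1}(1+y)^{N-1}e^{-\gamma y},\qquad \psi=\frac1w\int_0^y(\tilde N-bs)\,w(s)\,ds,\qquad \varphi_*=r\psi(y). \tag{4.5}$$

For $b=0$ take $\gamma=0$. For $b>0$ fix $\gamma>0$ by $\int_0^\infty(\tilde N-by)w\,dy=0$. There is exactly one such $\gamma$, since the mean of $y$ with weight $w$ decreases strictly from $\infty$ to $0$ as $\gamma$ grows. This is the soliton of [9,10] for $b>0$. For $b=0$ it is Ricci-flat, and at $N=2$ it is the resolved conifold [19].

Define

$$\nu\equiv-\mathcal D\varphi_*=\tilde N\psi_y+b(\psi-y\psi_y).$$

Differentiating $(\ln w\psi)_y=(\tilde N-by)/\psi$ gives $(\ln w\psi)_{yy}=-\nu/\psi^2$. This is precisely (4.1) for $h_0^*=1/\varphi_*-1/x$.

The function $\psi$ is positive and rational, and $\psi=y+O(y^2)$ at the origin. For $b>0$, positivity at large $y$ and rationality follow on replacing $\int_0^y$ by $-\int_y^\infty$. At infinity $\psi/y$ tends to $b/\gamma$ for $b>0$, and to $N/(2N-1)$ for $b=0$. It follows that $h_0^*=\mathcal O(1/\ell)$.

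**Concavity of $\psi$.** Suppose that $\psi_{yy}(y_0)=0$ at some $y_0>0$, and let $l(y)$ be the tangent line there. Then

$$\big[w(\psi-l)\big]_y=wR,\qquad R=\tilde N-by-l_y-l\,w_y/w .$$

Clear the denominators in $R$. Unless $R\equiv0$, it has at most three positive zeros, and at most two if $b=0$ or $\tilde N=1$.

On the other hand, $R$ has a double zero at $y_0$. If $\tilde N\ge2$, then $w(\psi-l)$ vanishes at $y=0$, and Rolle's theorem gives a further zero in $(0,y_0)$. If $b>0$, it vanishes at infinity, which gives a zero in $(y_0,\infty)$. Since $N\ge2$, this is too many in every case.

Hence $R\equiv0$, which forces $\psi=l=y$. But for $l=y$ one finds $R=(\gamma-b)y-(N-1)y/(1+y)\not\equiv0$. So $\psi_{yy}$ has no positive zero.

Expansion at the origin gives

$$\tfrac12(\tilde N+1)\,\psi_{yy}(0)=\gamma-b-(N-1).$$

For $b=0$ this is negative. For $b>0$, convexity would imply $b/\gamma\ge1$, and then $\psi_{yy}(0)<0$, a contradiction. Thus $\psi$ is concave. In particular,

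$$\varphi_*\le x,\qquad \nu\ge\nu_0\equiv\tilde N\psi_y(\infty)>0. \tag{4.6}$$

### 4.3 Convergence

Let $\delta=\ln(\varphi_*/\varphi_0)$. Subtracting the two copies of (4.1) gives $\mathcal D[(e^\delta-1)/\varphi_*]=\delta''$, that is,

$$\mathcal D\delta-\varphi_0\delta''+\frac\nu{\varphi_*}\,(1-e^{-\delta})=0. \tag{4.7}$$

Consider

$$P=\frac{B\varphi_*}{\varphi_*+T},\qquad T=r_0+\nu_0t .$$

It is concave in $x$, because $\varphi_*$ is. It also satisfies

$$\mathcal DP+\frac\nu{\varphi_*}P=\frac{B\varphi_*(\nu-\nu_0)}{(\varphi_*+T)^2}\ge0 .$$

Therefore $\ln(1+P)$ is a supersolution of (4.7). Since $e^P-1\ge P$, the function $-P$ is a subsolution.

At $t=0$ we have $|\delta|\le Cx/(r_0+x)$, so for large $B$ these two functions enclose $\delta$. By comparison they do so at all times, and

$$|\delta|\le Cx/Y,\qquad Y=r_0+t+x .$$

The ratio $\delta/x$ is the difference of two solutions of (4.3), both of which are $\mathcal O(1/\ell)$. It therefore solves a linear homogeneous equation with regular coefficients. The function $Y$ varies by a bounded factor on each cell, and is comparable to $\ell$ on cells that meet $t=0$. Regularity gives $\delta/x=\mathcal O(1/Y)$, and hence

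$$h_0-h_0^*=\mathcal O\!\left(\frac1{r_0+t+x}\right). \tag{4.8}$$

This proves (3.3) for $k=0$.

### 4.4 Sharpness, and the case $\tilde N>N$

For any $b$, Eq. (4.4) implies $|h_0-h_{\rm bare}|\le Ct/x^2$. Take $x=A(r_0+t)$ with $A$ large and fixed. By (2.4),

$$h_0^{\rm HT}-h_0^{zn}\ge\left(\frac1{A+1}-\frac{2C}{A^2}\right)\frac1{r_0+t}\ge\frac c{r_0+t}. \tag{4.9}$$

For $b>0$ we have $t<r_0$, so the rate $r/r_0$ in (3.3) cannot be improved uniformly in $x$.

For $b<0$ the coupling $r=r_0+|b|t$ is comparable to $r_0+t$. Then (4.9) says that $r(h_0^{\rm HT}-h_0^{zn})\ge c$ at bounded values of $x/r$, for all $t$. The two metrics never merge, as claimed in Sec. 3.2.

## 5 Perturbation Theory to All Orders

Let $b\ge0$. At order $\hbar^k$, Eq. (3.2) is linear:

$$\mathcal LF_k=S_k,\qquad \mathcal L=\mathcal D-\varphi_0\partial_x^2 . \tag{5.1}$$

The operator has no undifferentiated term. It is covered by the regularity statement with $d=\tilde N$. The source is a finite sum of terms of two kinds:

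$$\prod_{i=1}^q(\varphi_0h_{j_i})\quad\Big(q\ge2,\ \sum j_i=k\Big),\qquad \delta^qQ_j[h_0](h_{j_1},\dots,h_{j_q})\quad\Big(q\ge0,\ j+\sum j_i=k\Big). \tag{5.2}$$

All indices $j$ and $j_i$ are at least 3, so only lower orders enter $S_k$.

### 5.1 Weights

Define

$$E_k=r^{-k}(r/\ell)^{1+a},\qquad H_k=\ell E_k .$$

We choose the exponent $a$ and a relative error $\eta$ as follows:

$$\begin{aligned}&b>0:&&a=1,&&\eta=\ell/r_0;\\ &b=0:&&\theta<a<1,&&\eta=\Big(\frac\ell{\ell+\epsilon t}\Big)^{\theta},\quad\epsilon=\frac{1-a}2 .\end{aligned}$$

In both cases $\eta\ge1$ at $t=0$. By (4.8) and $r\le\ell$, for $i,j,k\ge3$,

$$h_0-h_0^*=\mathcal O(\eta/\ell),\qquad \ell^{-k}\le E_k,\qquad E_iE_j\le E_{i+j}. \tag{5.3}$$

On any cell, $H_k$ and $\eta H_k$ are bounded by a constant times their values at its reference point. This is because $r$ does not decrease toward the past.

The key property is that for any $0\le\varphi\le x$ and $k\ge3$,

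$$(\mathcal D-\varphi\partial_x^2)H_k\ge cE_k,\qquad(\mathcal D-\varphi\partial_x^2)(\eta H_k)\ge c\,\eta E_k. \tag{5.4}$$

**Proof for $b>0$.** Here $H_k=r^{2-k}/\ell$ and $\eta H_k=r^{2-k}/r_0$. The two left-hand sides equal

$$\left[\frac{b(k-2)}r+\frac{N-2\varphi/\ell}\ell\right]H_k\qquad\text{and}\qquad\frac{b(k-2)}r\,\eta H_k .$$

Since $b(k-2)\ge1$, $N\ge2$ and $r,\varphi\le\ell$, both inequalities hold with $c=1$. This is where the vanishing of the two- and three-loop terms is used.

**Proof for $b=0$.** Now $r$ is constant. Up to a constant factor, $\eta H_k$ equals $G=\ell^{\theta-a}(\ell+\epsilon t)^{-\theta}$. Put

$$s=\frac{a-\theta}\ell+\frac\theta{\ell+\epsilon t}.$$

Then $G'=-sG$, $G''\le(1+a)sG/\ell$ and $\partial_tG\ge-\epsilon sG$. Since $\tilde N=N\ge2$,

$$(\mathcal D-\varphi\partial_x^2)G\ge(\tilde N-1-a-\epsilon)\,sG\ge\epsilon(a-\theta)\,G/\ell .$$

Setting $\theta=0$ gives the inequality for $H_k$.

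### 5.2 The universal trajectory

We construct $F_k^*=r^{1-k}\hat F_k(y)$ by induction, with $F_k^*=\mathcal O(H_k)$.

Assume this at lower orders. Then $\ell h_j^*=\mathcal O(E_j)$. By (3.4), (5.2) and (5.3), the source built from starred quantities obeys $S_k^*=\mathcal O(E_k)$. By homogeneity, $S_k^*=r^{-k}\hat S_k(y)$. The equation $(\mathcal D-\varphi_*\partial_x^2)F_k^*=S_k^*$ thus reduces to

$$-\psi\,\partial_y^2\hat F_k-(\tilde N-by)\,\partial_y\hat F_k+b(k-1)\hat F_k=\hat S_k. \tag{5.5}$$

Since $H_k=r^{1-k}(1+y)^{-a}$, Eqs. (4.6) and (5.4) show that $\pm C(1+y)^{-a}$ are a super- and a subsolution.

Solve (5.5) on $[0,y_1]$, with regularity at $0$ and the value zero at $y_1$. This is a Dirichlet problem on a ball in $\mathbb R^{2\tilde N}$, and the maximum principle applies. The solutions lie between the two barriers. As $y_1\to\infty$, a subsequence converges to a solution on $[0,\infty)$.

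By the maximum principle this is the only regular solution that tends to zero at infinity. It therefore depends on $N$ and $\tilde N$ alone. Regularity gives $F_k^*=\mathcal O(H_k)$, which completes the induction. We set $\hat h_k=\partial_y^2\hat F_k$.

For $b=0$ this is the order-by-order correction of a Ricci-flat metric in the manner of Nemeschansky and Sen [20]. What remains to be shown, for all $b\ge0$, is that the flow reaches this trajectory.

### 5.3 Attraction

We prove by induction on $k$ that

$$F_k=\mathcal O(H_k),\qquad F_k-F_k^*=\mathcal O(\eta H_k). \tag{5.6}$$

Assume (5.6) at lower orders. For $k=3$ there is nothing to assume. As above, $S_k=\mathcal O(E_k)$. We have $\varphi_0\le x$ by (4.4), so (5.4) shows that $\pm CH_k$ are barriers for (5.1). They give the solution by exhaustion, together with $|F_k|\le CH_k$. Regularity then yields the first claim.

For the second claim, subtract the two equations:

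$$\mathcal L(F_k-F_k^*)=S_k-S_k^*+(\varphi_0-\varphi_*)\,h_k^* . \tag{5.7}$$

In each term of (5.2), replace the arguments by starred ones, one at a time.

- Replacing $h_j$ costs a factor $\eta$, by the induction hypothesis.
- Replacing $\varphi_0$ costs the same factor, because $\varphi_0-\varphi_*=-\varphi_0\varphi_*(h_0-h_0^*)=\mathcal O(\eta\ell)$.
- To replace $h_0$ inside $\delta^qQ_j$, integrate $\delta^{q+1}Q_j$ along the segment from $h_0^*$ to $h_0$. The whole segment satisfies (4.4), so (3.4) and (5.3) again give a factor $\eta$.

The last term in (5.7) is $\mathcal O(\eta\ell\cdot E_k/\ell)$. The entire right-hand side is therefore $\mathcal O(\eta E_k)$.

At $t=0$ the difference is $-F_k^*=\mathcal O(\eta H_k)$. By (5.4) and comparison, $|F_k-F_k^*|\le C\eta H_k$ at all times. Regularity completes the induction.

Two derivatives of (5.6) give

$$h_k-h_k^*=\mathcal O(\eta E_k/\ell).$$

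For $b>0$ this weight is $r^{2-k}/(r_0\ell^2)\le r^{-k}/r_0$. For $b=0$ it is at most $r^{-1-k}[r/(r+\epsilon t)]^\theta$. This proves (3.3) for every $k$.

## 6 Large-$N$ Solution of the $zn$ Model at Finite Cutoff

We now turn to scales of order $\Lambda$, which perturbation theory does not reach. Take $N\to\infty$ at fixed

$$\alpha=\frac{\tilde N}N\in(0,1),\qquad \lambda=\ln\frac M\Lambda=\frac{2\pi r_0}{N-\tilde N}\ge1 .$$

We use the standard saddle-point method [21]. Powers of $\Lambda/M$ are neglected, but all powers of $1/\lambda$ are kept. The solution in [5] is the leading term at $\lambda\to\infty$.

### 6.1 Linearization

Introduce two real superfields $U$, $W$ and one chiral superfield $\mathcal S$, with

$$K=e^U|\mathcal N|^2+e^W|\mathcal Z|^2-e^{U+W}|\mathcal S|^2+r_0W. \tag{6.1}$$

This has a ${\rm U}(1)\times{\rm U}(1)$ gauge symmetry. In the gauge $\mathcal S=1$, the field $e^U$ is a Lagrange multiplier imposing $e^W=|\mathcal N|^2$. Substituting this back gives exactly $K_{zn}$.

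Thus (6.1) is the $zn$ model at any $N$, written so that it is quadratic in both $\mathcal N$ and $\mathcal Z$. The wrong-sign term belongs to the auxiliary sector. The HT model is obtained by imposing $U+W=0$ instead.

### 6.2 Effective potential

Our $\sigma$ and $D$ correspond to $\sqrt2\sigma$ and $iD$ of [5]. The bosonic potential of (6.1), with twisted masses included, is

$$\begin{aligned}&\sum_i\big(|\sigma_U+m_i|^2+D_U\big)|n_i|^2+\sum_j\big(|\sigma_W-\tilde m_j|^2+D_W\big)|z_j|^2\\&\qquad-\big(|\sigma_U+\sigma_W|^2+D_U+D_W\big)|S|^2+r_0D_W .\end{aligned} \tag{6.2}$$

Consider the phase $\langle n\rangle=\langle z\rangle=0$. Integrate out the $\mathcal N$ and $\mathcal Z$ multiplets with the same gauge-invariant cutoff $M$. A multiplet with fermion mass squared $s$ and $D$-term $D$ contributes $\mathcal V(s,D)+\lambda D/2\pi$, where

$$\mathcal V(s,D)=\frac1{4\pi}\left[D+s\ln\frac s{\Lambda^2}-(s+D)\ln\frac{s+D}{\Lambda^2}\right].$$

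The single field $\mathcal S$ is classical at large $N$.

Put $\sigma=\sigma_U$, $D=D_U$ and $\omega=\sigma_U+\sigma_W$. Varying $|S|^2$ gives $D_W=-D-|\omega|^2$. The cutoff terms combine with $r_0D_W$ into $\kappa(D_U+D_W)$, where

$$\kappa=\frac{N\lambda}{2\pi}=\frac{r_0}{1-\alpha}.$$

We arrive at

$$V_{\rm eff}=\sum_{i=1}^N\mathcal V\big(|\sigma+m_i|^2,D\big)+\sum_{j=1}^{\tilde N}\mathcal V\big(|\sigma+\tilde m_j-\omega|^2,\,-D-|\omega|^2\big)-\kappa|\omega|^2. \tag{6.3}$$

At $\omega=0$ this is the HT potential [5,22]. For general $\sigma$ and $D$, however, the stationary value of $\omega$ is of order $1/\lambda$. The two potentials then differ already at order $N$.

The supersymmetric vacua have $D=\omega=0$. Since $\mathcal V(s,0)=0$, the only remaining condition is

$$\prod_i|\sigma+m_i|=\Lambda^{N-\tilde N}\prod_j|\sigma+\tilde m_j| .$$

It does not involve $\kappa$, in accordance with the equality of the BPS sectors.

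### 6.3 Non-BPS spectrum

Set the twisted masses to zero and take the vacuum $\sigma_U=-\sigma_W=\Lambda$. The $D_U$ equation gives $|S|^2=\kappa$.

We look for poles in the scalar channel, which decouples from the pseudoscalar one by parity. Supersymmetry fills out the multiplets. Write $\sigma_U=\Lambda+s_U$, $\sigma_W=-\Lambda+s_W$ and $S=\sqrt\kappa+\tau$, with real fluctuations.

Consider one chiral multiplet with real mass $\sigma_0=\pm\Lambda$. Its boson bubble contributes $-\frac12\Pi\,(D+2\sigma_0s)^2$, and its fermion bubble contributes $\frac12\Pi\,(p^2+4\Lambda^2)s^2$. Here

$$\Pi(p)=\frac1{4\pi}\int_0^1\frac{d\xi}{\Lambda^2+\xi(1-\xi)p^2}.$$

The tadpoles proportional to $s^2$ cancel between bosons and fermions. The total is

$$\tfrac12\Pi\,\big[p^2s^2-D^2-4\sigma_0sD\big]. \tag{6.4}$$

The $\mathcal S$ sector adds $-p^2\tau^2-2\sqrt\kappa\,\tau(D_U+D_W)-\kappa(s_U+s_W)^2$. Eliminating $\tau$ turns this into

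$$-\frac\kappa{p^2}\big[p^2(s_U+s_W)^2-(D_U+D_W)^2\big].$$

In terms of the vectors $\mathbf s=(s_U,s_W)$ and $\mathbf D=(D_U,D_W)$, the quadratic action is

$$\tfrac12\big[p^2\,\mathbf s^T\mathsf K\,\mathbf s-\mathbf D^T\mathsf K\,\mathbf D-4\,\mathbf s^T\mathsf M\,\mathbf D\big], \tag{6.5}$$

$$\mathsf K=\Pi\begin{pmatrix}N&0\\0&\tilde N\end{pmatrix}-\frac{2\kappa}{p^2}\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad \mathsf M=\Lambda\Pi\begin{pmatrix}N&0\\0&-\tilde N\end{pmatrix}.$$

At $p^2=-m^2$ the equations of motion split into the sectors $\mathbf D=\mp m\mathbf s$, where they read $(m\mathsf K\mp2\mathsf M)\mathbf s=0$. The two signs are related by $m\to-m$, so it suffices to compute

$$\det(m\mathsf K-2\mathsf M)=\Pi\left\{\frac{2\kappa}m\big[(N+\tilde N)m-2(N-\tilde N)\Lambda\big]-N\tilde N\,\Pi\,(4\Lambda^2-m^2)\right\}. \tag{6.6}$$

The factor $p^2$ from the $\tau$ integration cancels the singularity of the two determinants at $m=0$. There is thus no massless state.

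Below threshold put $m=2\Lambda\sin\vartheta$ with $|\vartheta|<\pi/2$. Then $\Pi=\vartheta/(4\pi\Lambda^2\sin\vartheta\cos\vartheta)$, and (6.6) vanishes when

$$\boxed{\,(1+\alpha)\sin\vartheta-\frac\alpha\lambda\,\vartheta\cos\vartheta=1-\alpha,\qquad m_{zn}=2\Lambda\sin\vartheta .\,} \tag{6.7}$$

For $\lambda\ge1$ the left-hand side is odd and strictly increasing, and it reaches $1+\alpha$ at $\vartheta=\pi/2$. Hence there is exactly one root, and it is positive. The corresponding multiplet has neither flavor nor topological charge, so its mass is not protected.

In the HT model $s_W=-s_U$ and $D_W=-D_U$. Equation (6.5) then gives

$$m_{\rm HT}=2\Lambda\,\frac{N-\tilde N}{N+\tilde N}. \tag{6.8}$$

Comparing with (6.7), we see that $m_{zn}>m_{\rm HT}$ at every finite cutoff. At large $\lambda$,

$$m_{zn}-m_{\rm HT}=\frac{4\alpha^{3/2}}{(1+\alpha)^2}\,\arcsin\!\left(\frac{1-\alpha}{1+\alpha}\right)\frac\Lambda\lambda+O\!\left(\frac\Lambda{\lambda^2}\right),\qquad \frac1\lambda=\frac{(N-\tilde N)\,g_{4D}^2}{8\pi^2}. \tag{6.9}$$

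Equation (6.8) corrects the value $2\Lambda[(N-\tilde N)/(N+\tilde N)]^{1/2}$ given in [5]. The static potentials agree. The discrepancy lies in the kinetic term of $\sigma$, which was taken there to be proportional to $N-\tilde N$. By (6.4), both charges contribute to it with the same sign, so it is proportional to $N+\tilde N$.

**Checks.** As $\alpha\to0$, Eq. (6.7) gives the known $\mathbb{CP}^{N-1}$ value $m=2\Lambda$. At $|p|\gg\Lambda$ the determinant has further zeros, but they lie at $\ln(|p|/\Lambda)\simeq(1+\alpha)\lambda/\alpha$, far above the cutoff.

The constant $\kappa$ can also be recovered from the RG flow. For $x,r\sim N$ the term $u''$ in (4.1) is subleading, and the equation becomes $\mathcal Dh_0=N/\ell^2$. With the data (2.4) its solutions are

$$h_0^{\rm HT}=\frac1\ell,\qquad h_0^{zn}=\frac1\ell-\frac1{r_0+\tilde Nt+x}.$$

At $\mu=\Lambda$ and $x=0$ the last denominator equals $\kappa$. So the perturbative difference of Sec. 4 and the mass splitting (6.9) are governed by the same parameter.

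## 7 Conclusions

The $zn$ and HT models have different bare metrics and different counterterms, as found in [5]. We have shown that for $N\ge\tilde N$ this difference is irrelevant in the RG sense, at finite $N$ and to every loop order. Both models approach the trajectory defined by (4.5) and (5.5). This includes the conformal case $N=\tilde N=2$ of the critical string, for which the evidence so far was numerical and limited to one loop [8]. The condition $N\ge\tilde N$ cannot be dropped.

The approach is only logarithmic, and large $N$ does not remove the remainder. Equations (6.3) and (6.7) give it at $N=\infty$ to all orders in the bare coupling. On the string, the HT model misses the non-BPS mass by a relative amount proportional to the bulk 't Hooft coupling.

Two limitations should be stated. Equation (3.3) holds term by term in the loop expansion, and we make no claim that the series converges. The nonperturbative results hold at leading order in $1/N$. Equality of the exact finite-$N$ spectra at $M\to\infty$ is strongly suggested by the two together, but it is not proved here. The linear formulation (6.1) is a natural starting point for computing the $1/N$ corrections.
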